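\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\B}{\mathbb B}\newcommand{\K}{\mathbb K}
\newcommand{\X}{\mathbb X}\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}\newcommand{\cZ}{\mathcal Z}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\newcommand{\bi}{{\bar\imath}}
\DeclareMathOperator{\lk}{lk}\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\Prob}{Prob}

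\begin{document}
\title{Upgrading relative biexactness beyond mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a separable von Neumann algebra which is biexact relative to an arbitrary family of subalgebras with expectation. We show that $M$ is biexact if and only if the \emph{hull} of each of these subalgebras is biexact. A mixing subalgebra is its own hull, so this removes both the commutation and the mixing hypotheses from a theorem of Kunnawalkam Elayavalli and Yang. We show by an example that separability cannot be removed. We also treat subalgebras of finite height and amalgamated free products over amenable subalgebras, and we determine exactly which graph products of separable von Neumann algebras over countable graphs are biexact.
\end{abstract}
\maketitle

\section{Introduction}

Ozawa's proof that the free group factors are solid \cite{Oza04} rests on a form of boundary amenability now called \emph{biexactness} \cite[Chapter 15]{BO08}. Ding and Peterson \cite{DP23} extended this notion to von Neumann algebras, using the boundary theory of \cite{DKEP23}. In examples one often obtains a relative statement first. Under suitable hypotheses, an amalgamated free product is biexact relative to its two factors \cite{TY25}, a graph product relative to its links \cite{Hos26,KEY26}, and a relatively hyperbolic group relative to its peripheral subgroups \cite{CTY26}. One then wants to know when the subalgebras can be discarded.

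Upgrading arguments of this kind were introduced for proper proximality by Ding and Kunnawalkam Elayavalli \cite{DKE24}. Toyosawa and Yang \cite{TY25} adapted them to biexactness relative to an amenable mixing subalgebra. The strongest general result known to us is due to Kunnawalkam Elayavalli and Yang \cite[Theorem 1.1]{KEY26}: if $M$ is \emph{separable} and biexact relative to a family of \emph{mixing} biexact subalgebras whose boundary pieces have \emph{commuting} supports, then $M$ is biexact. We decide what happens to each of these three hypotheses.

Let $P\subset M$ be a subalgebra with expectation. We show that there is a smallest intermediate subalgebra $\widehat P$ outside of which $P$ is mixing (Definition \ref{def:mixing} and Lemma \ref{lem:hull}). We call it the \emph{hull} of $P$. Thus $P$ is mixing exactly when $\widehat P=P$. Our main result is the following.

\begin{thm}\label{thm:main}
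Let $M$ be a separable von Neumann algebra which is biexact relative to a family $\{P_i\}_{i\in I}$ of subalgebras with expectation. Then $M$ is biexact if and only if every hull $\widehat{P_i}$ is biexact. In particular, if every $P_i$ is mixing, then $M$ is biexact if and only if every $P_i$ is biexact.
\end{thm}

Nothing is assumed about the relative position of the $P_i$. The criterion gives no information if some hull is all of $M$. Many such cases are covered by a second weakening of mixing, \emph{finite height} (Definition \ref{def:height}), which is modelled on the height of a subgroup \cite{GMRS98}.

\begin{thm}\label{thm:height}
Let $M$ and $\{P_i\}_{i\in I}$ be as in Theorem \ref{thm:main}. If every $P_i$ has finite height in $M$, then $M$ is biexact if and only if every $P_i$ is biexact.
\end{thm}

For groups the two theorems read as follows. A subgroup $H<G$ has \emph{finite height} if, for some $n$, the group $\bigcap_{k=0}^n g_kHg_k^{-1}$ is finite whenever the cosets $g_kH$ are distinct. Let $\widehat H$ be the subgroup generated by $H$ and all $g$ such that $gHg^{-1}\cap H$ is infinite. This is the construction underlying Popa's wq-normality \cite{Pop06}.

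\begin{corollary}\label{cor:groups}
Let $G$ be a countable group which is biexact relative to $\{H_i\}_{i\in I}$. Then $G$ is biexact if and only if every $\widehat{H_i}$ is biexact. If every $H_i$ is biexact and has finite height, then $G$ is biexact.
\end{corollary}

These conditions cannot be traded for solidity. Wang \cite{Wan26} has constructed groups $A\rtimes G$, with $A$ abelian and $G$ hyperbolic, which are not biexact but have solid group factors. Any such group is biexact relative to $A$, being an extension of a biexact group by the amenable group $A$.

Our first application extends \cite[Corollary 1.2]{KEY26}, where the algebras are tracial and the amalgam is mixing on both sides.

\begin{thm}\label{thm:afp}
Let $M_1,M_2$ be separable von Neumann algebras with a common amenable subalgebra $B$ with expectation, and let $M=M_1*_BM_2$. Let $B_i$ be the hull of $B$ in $M_i$.
\begin{enumerate}
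\item If $M_1$ and $M_2$ are biexact, then $M$ is biexact relative to $B$.
\item $M$ is biexact if and only if $M_1$, $M_2$ and $B_1*_BB_2$ are biexact.
\end{enumerate}
In particular, if $M_1$ and $M_2$ are biexact and $B$ is mixing in one of them, then $M$ is biexact.
\end{thm}

Graph products of finite dimensional algebras over graphs without infinite cliques were treated in \cite[Corollary 1.5]{KEY26}, and Coxeter groups in \cite{BGO25}. We settle the question for all graph products. For a set $T$ of vertices, let $M_T$ be the graph product over $T$, and let $\lk(T)$ be the set of vertices adjacent to every vertex of $T$.

\begin{thm}\label{thm:graph}
Let $M$ be the graph product, over a countable simple graph with vertex set $V$, of separable von Neumann algebras $(M_v,\varphi_v)$ with faithful normal states. Then $M$ is biexact if and only if
\begin{enumerate}
\item[(a)] every $M_v$ is biexact, and
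\item[(b)] $M_{\lk(T)}$ is atomic for every finite $T\subset V$ such that $M_T$ is nonamenable.
\end{enumerate}
\end{thm}

So a graph product of countable biexact groups is biexact exactly when $G_{\lk(T)}$ is finite for every nonamenable $G_T$. Theorem \ref{thm:graph} parallels the classification of strongly solid graph products by Borst, Caspers and Chen \cite{BCC24}.

Let us describe the proofs. As in \cite{DKE24,TY25,KEY26}, we work in the normal bidual of $\B(L^2M)$, and we rely on the bidual characterization of biexactness from \cite{TY25}. Instead of constructing nuclear maps and gluing them, we express nuclearity as continuity of vector functionals for the minimal tensor norm. The vectors with this property form a closed subspace, so no gluing is needed and the commutation hypothesis disappears. The passage from a subalgebra $N$ to $M$ then only needs a functional to be dominated by its composition with $E_N$, which is much weaker than mixing. For the applications we add a ping-pong lemma. It is a version of Ozawa's averaging along rays in the Bass--Serre tree \cite{Oza06}; see \cite{Has19,TY25} for other operator algebraic forms of this idea.

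Finally, the remaining hypothesis is needed, even in the setting of \cite{KEY26}.

\begin{thm}\label{thm:nonsep}
There is a group $W$ of cardinality $\aleph_1$ such that $LW$ is biexact relative to an increasing chain of separable mixing biexact subalgebras, but $LW$ is not biexact.
\end{thm}

\section{Preliminaries}

Separable means having separable predual. A subalgebra with expectation $N\subset M$ is unital and comes with a faithful normal conditional expectation $E_N$. We write $e_N$ for the Jones projection and $M\ominus N=\ker E_N$. For nested subalgebras $P\subset N\subset M$ we require $E_P=E_P\circ E_N$. The algebraic tensor product is denoted by $\odot$.

\subsection{Biexact von Neumann algebras}
A positive functional on $\B(L^2M)$ is \emph{binormal} if it is normal on $M$ and on $JMJ$. A \emph{boundary piece} is a hereditary C$^*$-subalgebra $\X\subset\B(L^2M)$ which contains the compact operators $\K$ and is a bimodule over $M$ and $JMJ$. Let $\K_\X^{\infty,1}(M)$ be its closure in the weak topology defined by the binormal states, and put
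\[
\bS_\X(M)=\{T\in\B(L^2M):[T,JyJ]\in\K_\X^{\infty,1}(M)\text{ for all }y\in M\}.
\]
The subscript is omitted when $\X=\K$.

Let $M\subset E\subset\B(L^2M)$ be an operator system which is an $M$-bimodule. Its \emph{weak $M$-topology} is defined by those $\omega\in E^*$ for which $a\mapsto\omega(aT)$ and $a\mapsto\omega(Ta)$ are normal for all $T\in E$. The inclusion is \emph{$M$-nuclear} if it is a pointwise limit, in this topology, of u.c.p.\ maps factoring through matrix algebras. By convexity this agrees with the definition in \cite{DP23}. The algebra $M$ is \emph{biexact relative to $\X$} if $M\subset\bS_\X(M)$ is $M$-nuclear, and \emph{biexact} if this holds for $\X=\K$. For a family $\cP$ of subalgebras with expectation one uses the boundary piece $\X_\cP$ generated by their Jones projections.

We use three results of \cite{DP23}. First, $M$ is weakly exact if and only if $M\subset\B(L^2M)$ is $M$-nuclear (Theorem 5.1), so biexact algebras are weakly exact. Second, biexactness passes to subalgebras with expectation. Third, a countable group $G$ is biexact relative to $\{H_i\}$ if and only if $LG$ is biexact relative to $\{LH_i\}$ (Theorem 6.2).

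\subsection{The normal bidual}
Represent $\B(L^2M)^{**}$ faithfully and normally on a Hilbert space $\cH$. The vectors defining binormal functionals form a closed subspace $\cK$. Its projection $p$ belongs to $\B(L^2M)^{**}$ and commutes with $M$ and $JMJ$, both of which act normally on $\cK$. We put $\iota(T)=pTp$, and we omit $\iota$ when $T$ commutes with $p$. On $\cK$ we consider the von Neumann algebras
\[
\cD=p\,\B(L^2M)^{**}p,\qquad \cZ=\cD',\qquad \cC=(JMJ\cup\cZ)''.
\]
The \emph{support} $q_\X\in\cD$ of a boundary piece is the product of $p$ and the unit of $\X^{**}$. It commutes with $M$ and $JMJ$, and $T\in\K^{\infty,1}_\X(M)$ if and only if $\iota(T)\in q_\X\cD q_\X$. The projection $q_\K$ is central in $\cD$. See \cite[Section 2.2]{KEY26} for these facts and for the next statement.

\begin{thm}[{\cite[Theorem 5.21]{TY25}}]\label{thm:TY}
A separable von Neumann algebra $M$ is biexact relative to $\X$ if and only if its inclusion into
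\[
\tilde\bS_\X(M)=\{T\in\cD:[T,JyJ]\in q_\X\cD q_\X\text{ for all }y\in M\}
\]
is weak$^*$-nuclear.
\end{thm}

Let $N\subset M$ be a subalgebra with expectation. For $x\in M_+$ we have $e_Nxe_N=E_N(x)e_N\le E_N(x)$, and the same holds on $JMJ$. Hence $e_N$ preserves $\cK$, and a vector of $e_N\cH$ is binormal for $N$ if and only if it is binormal for $M$. We represent $\B(L^2N)^{**}=e_N\B(L^2M)^{**}e_N$ on $e_N\cH$. The objects attached to $N$ are then
\[
\cK_N=e_N\cK,\qquad \cD_N=e_N\cD e_N,\qquad \cZ_N=\cZ e_N,\qquad \cC_N=(JNJe_N\cup\cZ e_N)'',
\]
and the support of $\K(L^2N)$ is $e_Nq_\K$. Since $e_NJyJd\,e_N=JE_N(y)Jd\,e_N$ for $y\in M$ and $d\in\cZ$, we have
\begin{equation}\label{eq:corner}
e_N\cC e_N\subset\cC_N.
\end{equation}
We write $q_\cP$ and $q_N$ for the supports of $\X_\cP$ and $\X_{\{N\}}$. The range of $q_\cP$ is the closed span of the spaces $xJyJe_P\cK$ with $x,y\in M$ and $P\in\cP$.

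\subsection{Tempered vectors}
Let $N$ and $\cA$ be von Neumann algebras with commuting normal actions on a Hilbert space $\cL$. We say that $(N,\cA)$ is \emph{tempered on $\cL$} if the product map $N\odot\cA\to\B(\cL)$ is continuous for the minimal tensor norm. By \cite[Theorem 3.8.5]{BO08}, this holds if and only if the map from $N$ into the commutant $\cA'\subset\B(\cL)$ is weak$^*$-nuclear. A vector $\xi\in\cL$ is \emph{tempered} if the functional $t\mapsto\langle t\xi,\xi\rangle$ on $N\odot\cA$ is continuous for the minimal norm.

\begin{lemma}\label{lem:tempered}
In this situation the following hold.
\begin{enumerate}
\item The tempered vectors form a closed subspace, which is invariant under $N$, $\cA$ and $(N\cup\cA)'$ and on which $(N,\cA)$ is tempered.
\item If $N\subset E\subset\B(L^2N)$ and the inclusion $N\subset E$ is $N$-nuclear, and if the action of $N$ extends to a u.c.p.\ map $E\to\cA'$, then $(N,\cA)$ is tempered on $\cL$.
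\item If $N=A\ot Q$ with $A$ amenable, and $(Q,\cA)$ is tempered on $\cL$, then so is $(N,\cA)$. In particular this holds when $N$ is amenable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The functional of a tempered vector $\xi$ extends to a positive functional on $N\otimes_{\min}\cA$, so $\|t\xi\|\le\|t\|_{\min}\|\xi\|$. Conversely, any bound $\|t\xi\|\le C\|t\|_{\min}$ makes $\xi$ tempered. All the assertions follow.

(2) The extension is $N$-bimodular by the multiplicative domain argument. It is therefore continuous from the weak $N$-topology to the ultraweak topology, and so $N\to\cA'$ is weak$^*$-nuclear.

(3) By semidiscreteness there are normal u.c.p.\ maps $\theta_j:A\to A$ which factor through matrix algebras and converge to the identity pointwise ultraweakly. So $(A,(Q\cup\cA)'')$ is tempered, and the product map is contractive on $A\otimes_{\min}Q\otimes_{\min}\cA$. For $t\in N\odot\cA$, the elements $(\theta_j\otimes\id_Q\otimes\id_\cA)(t)$ lie in $A\odot Q\odot\cA$ and have norm at most $\|t\|_{\min}$. Their images in $\B(\cL)$ converge ultraweakly to that of $t$.
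\end{proof}

Let $z=z_M$ be the projection of $\cK$ onto the vectors which are tempered for $(M,\cC)$. By Lemma \ref{lem:tempered}(1), $z$ belongs to $\cD$ and commutes with $M$, with $JMJ$, and with every $q_\X$. For a subalgebra with expectation $N$ we have in the same way a projection $z_N\le e_N$.

\begin{prop}\label{prop:criterion}
A separable von Neumann algebra $M$ is biexact relative to $\X$ if and only if $(M,\cZ)$ is tempered on $\cK$ and $q_\X^\perp\le z$.
\end{prop}
\begin{proof}
Put $q=q_\X$. The two conditions say that $M\to\cD$ and $M\to q^\perp\cC'q^\perp$ are weak$^*$-nuclear. We have
\[
q^\perp\tilde\bS_\X(M)q^\perp\subset\cC',\qquad q\cD q\oplus q^\perp\cC'q^\perp\subset\tilde\bS_\X(M)\subset\cD.
\]
Since $q$ commutes with $M$, the claim follows from Theorem \ref{thm:TY} by compressing and by taking direct sums.
\end{proof}

\section{Upgrading biexactness}

\subsection{Mixing, hulls and height}

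\begin{defn}\label{def:mixing}
Let $P\subset N\subset M$ be subalgebras with expectation. We say that $P$ is \emph{mixing outside $N$} if $e_PxJyJe_P\in\K^{\infty,1}(P)$ for all $x,y\in M\ominus N$. We say that $P$ is \emph{mixing} if this holds with $N=P$.
\end{defn}

The second notion is the one used in \cite{TY25,KEY26}. Put $f=e_Pq_\K^\perp$ and
\[
I_P=\{x\in M: fxJyJf=0\text{ for all }y\in M\}.
\]
This is an ultraweakly closed subspace of $M$. Note that $e_NxJyJe_N=0$ when one of $x,y$ lies in $N$ and the other in $M\ominus N$. Hence $P$ is mixing outside $N$ if and only if $M\ominus N\subset I_P$.

\begin{lemma}\label{lem:hull}
Let $M$ be separable and let $P\subset M$ be a subalgebra with expectation. There is a smallest intermediate subalgebra with expectation $\widehat P$ outside of which $P$ is mixing.
\end{lemma}
\begin{proof}
Fix a faithful normal state $\varphi=\varphi\circ E_P$. By Takesaki's theorem, the intermediate subalgebras with expectation are those invariant under the modular group of $\varphi$, and their expectations preserve $\varphi$. Let $\cF$ be the set of those outside of which $P$ is mixing. It contains $M$. Put $\widehat P=\bigcap_{N\in\cF}N$.

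Given $x\in M$, let $\Omega$ be the ultraweakly closed convex hull of the elements $E_{N_1}\cdots E_{N_k}(x)$ with $N_j\in\cF$. By telescoping, $x-\Omega\subset I_P$. Moreover $E_{\widehat P}(\Omega)=\{E_{\widehat P}(x)\}$. The compact convex set $\Omega$ has a unique element $w$ minimizing $\varphi(w^*w)$. Each $E_N$ with $N\in\cF$ preserves $\Omega$ and does not increase this quantity, so it fixes $w$. Thus $w\in\widehat P$, and $w=E_{\widehat P}(x)$. We conclude that $x-E_{\widehat P}(x)\in I_P$ for every $x$, that is, $\widehat P\in\cF$.
\end{proof}

\begin{defn}\label{def:height}
Let $N\subset M$ be a subalgebra with expectation. A projection $f\in\cD$ with $f\le e_N$ has \emph{finite height over $N$} if there is a constant $C$ such that
\begin{equation}\label{eq:height}
\Big\|\sum_kx_kJy_kJ\xi_k\Big\|^2\le C\sum_{k,l}\big\langle E_N(x_l^*x_k)JE_N(y_l^*y_k)J\xi_k,\xi_l\big\rangle
\end{equation}
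for all finite families $x_k,y_k\in M$ and $\xi_k\in f\cK$. We say that $N$ has \emph{finite height in $M$} if $e_Nq_\K^\perp$ has finite height over $N$.
\end{defn}

\begin{lemma}\label{lem:heightone}
If $f\le e_N$ and $fxJyJf=0$ for all $x,y\in M\ominus N$, then \eqref{eq:height} is an equality with $C=1$.
\end{lemma}
\begin{proof}
We have $faJbJf=fE_N(a)JE_N(b)Jf$ for all $a,b\in M$. Now expand the left side of \eqref{eq:height}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{lemma}\label{lem:key}
If $f$ has finite height over $N$ and $f\le z_N$, then $f\le z_M$.
\end{lemma}
\begin{proof}
Let $\xi\in f\cK$ be a unit vector. Define a functional on $M\odot\cC$ by
\[
\psi(x\otimes c)=\langle E_N(x)c\,\xi,\xi\rangle=\langle E_N(x)(e_Nce_N)\xi,\xi\rangle.
\]
By \eqref{eq:corner}, $\psi$ is the functional of $\xi$ on $N\odot\cC_N$ composed with a tensor product of two u.c.p.\ maps. Since $\xi\in z_N\cK$, it extends to a state on $M\otimes_{\min}\cC$.

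We claim that $\|t\xi\|^2\le C\psi(t^*t)$ for every $t=\sum_kx_k\otimes c_k$ in $M\odot\cC$. If $c_k=Jy_kJd_k$ with $y_k\in M$ and $d_k\in\cZ$, this is \eqref{eq:height} for the vectors $\xi_k=d_k\xi\in f\cK$. Such operators span a strongly dense subalgebra of $\cC$. Both $\|t\xi\|^2$ and
\[
\psi(t^*t)=\sum_{k,l}\langle E_N(x_l^*x_k)c_k\xi,c_l\xi\rangle
\]
are strongly continuous in $(c_k)$, so the claim follows. Hence $\|t\xi\|\le C^{1/2}\|t\|_{\min}$, and $\xi$ is tempered.
\end{proof}

The next theorem contains both Theorem \ref{thm:main} and Theorem \ref{thm:height}.

\begin{thm}\label{thm:general}
Let $M$ be separable and biexact relative to $\cP=\{P_i\}_{i\in I}$. Suppose that for each $i$ there is a biexact subalgebra with expectation $P_i\subset N_i\subset M$ such that $e_{P_i}q_\K^\perp$ has finite height over $N_i$. Then $M$ is biexact.
\end{thm}
\begin{proof}
By Proposition \ref{prop:criterion}, $(M,\cZ)$ is tempered on $\cK$ and $q_\cP^\perp\le z$. The same proposition, applied to $N_i$, gives $e_{P_i}q_\K^\perp\le e_{N_i}q_\K^\perp\le z_{N_i}$. So $e_{P_i}q_\K^\perp\le z$ by Lemma \ref{lem:key}. The subspace $z\cK$ is closed and invariant under $M$ and $JMJ$, and $q_\K$ is central in $\cD$. Therefore $q_\cP q_\K^\perp\le z$. Together with $q_\cP^\perp\le z$ this gives $q_\K^\perp\le z$, and $M$ is biexact by Proposition \ref{prop:criterion}.
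\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:height}]
The conditions are necessary because biexactness passes to subalgebras with expectation. For sufficiency in Theorem \ref{thm:main}, apply Theorem \ref{thm:general} with $N_i=\widehat{P_i}$, using Lemmas \ref{lem:hull} and \ref{lem:heightone}. For Theorem \ref{thm:height}, take $N_i=P_i$.
\end{proof}

\section{Application to amalgamated free products and graph products}

\subsection{A ping-pong lemma}
Let $M=M_1*_BM_2$ be a separable amalgamated free product. Put $M_i^\circ=M_i\ominus B$ and $\bi=3-i$. Let $M_{\le d}$ be the ultraweakly closed span of the products of at most $d$ elements of $M_1\cup M_2$.

For $0<\rho<1$ there is a normal u.c.p.\ map $\Phi_\rho:M\to M$ which multiplies reduced words of length $d$ by $\rho^d$, namely the free product of the maps $\rho\id+(1-\rho)E_B$ \cite{BD01}. As $\rho\to1$ these maps converge to the identity pointwise ultraweakly. Ricard and Xu \cite[Theorem 3.1 and Section 5]{RX06} proved that, on the algebraic amalgamated free product, the projection onto words of length at most $d$ has norm at most $2d+1$. By Kaplansky's theorem and ultraweak compactness, every $x\in M$ therefore has homogeneous components $x_d\in M_{\le d}$ with $\|x_d\|\le\max(1,4d)\|x\|$. Consequently
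\begin{equation}\label{eq:RX}
\Phi_\rho(x)=\sum_d\rho^dx_d\ \text{ lies in the norm closure of }\ \bigcup_dM_{\le d}.
\end{equation}

If $D\subset M$ is a subalgebra with expectation and $\cL$ is a normal $D$-module, then $M\otimes_D\cL$ denotes the normal $M$-module obtained from $M\odot\cL$ with the inner product $\langle x\otimes\eta,y\otimes\zeta\rangle=\langle E_D(y^*x)\eta,\zeta\rangle$.

\begin{lemma}\label{lem:pingpong}
Let $M$ be represented, not necessarily normally, on a Hilbert space $\cH$. Let $p_1,p_2$ be projections on $\cH$ commuting with $B$, such that
\begin{equation}\label{eq:pp}
p_1+p_2=1,\qquad p_ixp_i=E_B(x)p_i\quad(x\in M_i).
\end{equation}
Let $\cL\subset\cH$ be a closed invariant subspace on which $M$ acts normally. Let $\cA$ act normally on $\cL$, commuting with $M$ and with the compressions $h_i$ of $p_i$ to $\cL$. If $(M_1,\cA)$ and $(M_2,\cA)$ are tempered on $\cL$, then so is $(M,\cA)$.
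\end{lemma}
\begin{proof}
\emph{Step 1.} Let $r$ be the projection onto $\cL$, and let $p_i|_\cL=U_ih_i^{1/2}$ be the polar decomposition. Then $U_i:\cL\to p_i\cH$ is a $B$-linear partial isometry and $h_i^{1/2}=rU_i$. For $x_k\in M_i$ and $\eta_k\in\cL$, \eqref{eq:pp} gives
\[
\Big\|\sum_kx_kh_i^{1/2}\eta_k\Big\|^2\le\Big\|\sum_kx_kU_i\eta_k\Big\|^2\le\sum_{k,l}\langle E_B(x_l^*x_k)\eta_k,\eta_l\rangle.
\]
So $T_i(x\otimes\eta)=xh_i^{1/2}\eta$ defines a contraction $M_i\otimes_B\cL\to\cL$, which is linear over $M_i$ and $\cA$. The positive operator $k_i=1-T_iT_i^*$ commutes with $M_i$ and $\cA$. Let $T_i^\circ$ be the restriction of $T_i$ to $M_i^\circ\otimes_B\cL$. Then $T_iT_i^*=h_i+T_i^\circ T_i^{\circ*}$, and so
\begin{equation}\label{eq:flow}
k_i+T_i^\circ T_i^{\circ*}=h_\bi.
\end{equation}

\emph{Step 2.} Consider the normal $M$-module
\[
\cE=(M\otimes_B\cL)\oplus\bigoplus_{i=1,2}\ \bigoplus_{m\ge1}(M\otimes_{M_i}\cL),
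\]
with $\cA$ acting on the right-hand factors. It is generated by the vectors $1\otimes\eta$. Their functionals are $t\mapsto\langle(E_D\otimes\id)(t)\eta,\eta\rangle$ with $D\in\{B,M_1,M_2\}$. Hence $(M,\cA)$ is tempered on $\cE$.

We grade $\cE$ by word length, shifted by $m$ in the $m$-th copy of $M\otimes_{M_i}\cL$. Explicitly, let $\cE_0=\cE_0^1=\cE_0^2$ be the subspace $1\otimes\cL$ of the first summand, and let $\cL_{i,m}$ be the subspace $1\otimes\cL$ of the $m$-th copy of $M\otimes_{M_i}\cL$. The decomposition into reduced words gives $\cE=\bigoplus_{n\ge0}\cE_n$, where for $n\ge1$
\[
\cE_n=\cE_n^1\oplus\cE_n^2,\qquad \cE_n^i=\cL_{i,n}\oplus(M_i^\circ\otimes_B\cE_{n-1}^\bi).
\]
We construct maps $R_n^i:\cE_n^i\to\cL$, linear over $B$ and $\cA$, with $R_n^iR_n^{i*}=h_\bi$. Start with $R_0^i=h_\bi^{1/2}$. Given $R_{n-1}^\bi$, write $R_{n-1}^\bi=h_i^{1/2}U$, where $U$ is a $B$-linear partial isometry onto the support of $h_i$. Let $R_n^i$ be $k_i^{1/2}$ on $\cL_{i,n}$, and let it be $T_i^\circ(1\otimes U)$ on $M_i^\circ\otimes_B\cE_{n-1}^\bi$. Thus $R_n^i(x\otimes\zeta)=xR_{n-1}^\bi\zeta$, and $R_n^iR_n^{i*}=h_\bi$ by \eqref{eq:flow}. For $n\ge1$ the map $R_n=(R_n^1,R_n^2):\cE_n\to\cL$ is then a coisometry. Let $R$ be the map on the algebraic direct sum $\bigoplus_{n\ge1}\cE_n$ which equals $R_n$ on $\cE_n$.

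\emph{Step 3.} For $n\ge1$, the subspaces $\cL_{i,n}$ and $M_i\otimes_B\cE_n^\bi=\cE_n^\bi\oplus(M_i^\circ\otimes_B\cE_n^\bi)$ are $M_i$-invariant, and $R$ is $M_i$-linear on each of them. Together with $M_i\otimes_B\cE_0$ they span $\cE$. So every $a\in M_1\cup M_2$ changes degrees by at most one, and $Ra\zeta=aR\zeta$ for $\zeta\in\cE_n$ with $n\ge2$. It follows that, for a product $x$ of at most $d$ such elements,
\begin{equation}\label{eq:band}
x\cE_n\subset\bigoplus_{|l-n|\le d}\cE_l\quad\text{for all }n,\qquad Rx|_{\cE_n}=xR_n\quad\text{for }n>d.
\end{equation}
These conditions are linear and ultraweakly closed, so they hold for all $x\in M_{\le d}$.

The maps $V_m=m^{-1/2}\sum_{n=1}^mR_n^*$ are $\cA$-linear isometries from $\cL$ to $\cE$. For $x\in M_{\le d}$ we have
\[
V_m^*xV_m=\frac1m\sum_{n=1}^m\Big(\sum_{l=1}^mR_lxR_n^*\Big).
\]
By \eqref{eq:band}, the inner sum equals $x$ when $d<n\le m-d$, and it always has norm at most $(2d+1)\|x\|$. Hence $V_m^*xV_m\to x$ in norm. This remains true for $x$ in the norm closure of $\bigcup_dM_{\le d}$.

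Now let $t\in M\odot\cA$ and $t_\rho=(\Phi_\rho\otimes\id)(t)$. By \eqref{eq:RX}, the operator $t_\rho$ on $\cL$ is the norm limit of $V_m^*t_\rho V_m$. So its norm is at most $\|t_\rho\|_{\min}\le\|t\|_{\min}$. Letting $\rho\to1$ finishes the proof.
\end{proof}

\subsection{Amalgamated free products}
We recall some facts about the decomposition of $L^2M$ into reduced tensors; see \cite[Section 2]{TY25}. We have $L^2M=L^2M_i\otimes_B\cF_i$, where $\cF_i$ is spanned by $L^2B$ and the reduced tensors beginning in $L^2M_\bi^\circ$. The action on the first factor is a representation $\lambda_i:\langle M_i,e_B\rangle\to\B(L^2M)$ extending $M_i\subset M$. The space $\cF_i$ is invariant under right multiplication by $M_\bi$, and $\cF_i\ominus L^2B$ is invariant under right multiplication by $M_i$. Therefore
\begin{equation}\label{eq:comm}
[\lambda_i(T),JyJ]=\begin{cases}[T,JyJ]\,e_{M_i}&\text{if }y\in M_i,\\ 0&\text{if }y\in M_\bi.\end{cases}
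\end{equation}
The projections $p_1=\lambda_1(e_B)$ and $p_2=1-p_1$ commute with $B$ and satisfy \eqref{eq:pp}. We let them act on the Hilbert space $\cH$ of Section 2.2. Lemma \ref{lem:pingpong} then applies in two situations:
\begin{enumerate}
\item[(I)] $\cL=\cK$ and $\cA=\cZ$;
\item[(II)] $\cL=r\cK$ and $\cA=\cC$, where $r\in\cD$ is a projection commuting with $M$ and $JMJ$, and $r\le q_B^\perp$.
\end{enumerate}
Indeed, the compressions $h_i$ lie in $\cD$, so they commute with $\cZ$. In case (II) they commute with $JM_1J$ and $JM_2J$ by \eqref{eq:comm}, since $r[e_B,JyJ]r=0$. Hence they commute with $\cC$.

We also note the following. If $N\subset M$ is weakly exact, then
\begin{equation}\label{eq:wex}
(N,\cZ)\text{ is tempered on }\cK.
\end{equation}
To see this, extend $N\subset\B(L^2M)$ to a u.c.p.\ map on $\B(L^2N)$, compose with $\iota$, and use Lemma \ref{lem:tempered}(2).

\begin{proof}[Proof of Theorem \ref{thm:afp}]
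(1) By \eqref{eq:wex} and case (I), $(M,\cZ)$ is tempered on $\cK$. By Proposition \ref{prop:criterion} it remains to show that $r=z^\perp q_B^\perp$ is zero.

We first prove that $re_{M_i}=0$. Let $q\in\cD_{M_i}$ be the support of the boundary piece of $B$ inside $M_i$, and put $f=e_{M_i}-q$. Then $e_B\le q\le q_B$, the projection $f$ commutes with $M_i$ and $JM_iJ$, and $f\le z_{M_i}$ because $M_i$ is biexact. The space $M\ominus M_i$ is the ultraweakly closed $M_i$-bimodule generated by the reduced words which begin and end in $M_\bi^\circ$. If $x,y$ are two such words, then $xJyJ$ maps $L^2M_i^\circ$ into reduced tensors of length at least three, so $e_{M_i}xJyJ(e_{M_i}-e_B)=0$. It follows that $fxJyJf=0$ for all $x,y\in M\ominus M_i$. By Lemmas \ref{lem:heightone} and \ref{lem:key}, $f\le z$. Thus $re_{M_i}=rf+rq=0$.

By \eqref{eq:comm}, the compression of $\lambda_i(\langle M_i,e_B\rangle)$ to $r\cK$ now commutes with $\cC$. Since $B$ is amenable, there is a conditional expectation from $\B(L^2M_i)$ onto $\langle M_i,e_B\rangle$. So $(M_i,\cC)$ is tempered on $r\cK$ by Lemma \ref{lem:tempered}(2). By case (II), so is $(M,\cC)$. This means that $r\le z$, and hence $r=0$.

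(2) Let $N=B_1\vee B_2=B_1*_BB_2$, a subalgebra with expectation of $M$. Necessity is clear. For sufficiency, by (1) and Theorem \ref{thm:main} it is enough to show that $B$ is mixing outside $N$.

Let $x=x_1\cdots x_n$ with $n\ge1$ be a reduced word, and let $y$ be a reduced word or an element of $B$. We claim that $e_BxJyJe_B=0$ unless $y=y_1\cdots y_n$ with $x_k$ and $y_k$ in the same factor for every $k$, in which case
\[
e_BxJyJe_B=(e_Bx_1Jy_1Je_B)\cdots(e_Bx_nJy_nJe_B).
\]
This is clear for $y\in B$. Otherwise, apply the last letters of $x$ and $y$ to a vector of $L^2B$. The component of the result orthogonal to $L^2B$ is sent by the remaining letters to a reduced tensor of positive length, which is killed by $e_B$. The claim follows by induction.

If some letter $x_k$ lies in $M_i\ominus B_i$, then the $k$-th factor above belongs to $\K^{\infty,1}(B)$, so it vanishes on $q_\K^\perp\cK$. Hence $x\in I_B$. Such words span an ultraweakly dense subspace of $M\ominus N$, so $M\ominus N\subset I_B$, as required.

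Finally, if $B$ is mixing in $M_1$, then $B_1=B$, and $N=B_2$ is a subalgebra with expectation of $M_2$.
\end{proof}

\subsection{Graph products}
Let $M$ be as in Theorem \ref{thm:graph}. Put $\st(v)=\lk(v)\cup\{v\}$, $e_S=e_{M_S}$ and $q_S=q_{M_S}$. We use two known facts. For $v\in S\subset V$ we have \cite{CF17}
\begin{equation}\label{eq:unscrew}
M_S=(M_v\ot M_{S\cap\lk(v)})*_{M_{S\cap\lk(v)}}M_{S\setminus\{v\}}.
\end{equation}
For all $S,T\subset V$ we have \cite[Lemma 4.1]{KEY26}
\begin{equation}\label{eq:meet}
q_Sq_T=q_Tq_S=q_{S\cap T}.
\end{equation}

\begin{lemma}\label{lem:induction}
Assume conditions \textup{(a)} and \textup{(b)} of Theorem \ref{thm:graph}, and let $F\subset V$ be finite. Then $(M_F,\cZ)$ is tempered on $\cK$. Suppose moreover that $T\subset F$ and $M_T$ is amenable. Let $r\in\cD$ be a projection which commutes with $M$ and $JMJ$ and is orthogonal to $q_{\lk(v)}$ for all $v\in F\setminus T$. Then $(M_F,\cC)$ is tempered on $r\cK$.
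\end{lemma}
\begin{proof}
We treat both statements at once. Let $(\cL,\cA)$ be either $(\cK,\cZ)$, in which case we put $T=\emptyset$, or $(r\cK,\cC)$. We show by induction on $|S|$ that $(M_S,\cA)$ is tempered on $\cL$ for all $S\subset F$. If $S\subset T$, then $M_S$ is amenable and we are done. Otherwise pick $v\in S\setminus T$, and put $D=M_{S\cap\lk(v)}$.

Let $\lambda_1,p_1,p_2$ be the operators of Section 4.2 for the decomposition \eqref{eq:unscrew} of the whole of $M$ at $v$. The expectation onto $M_{\lk(v)}$ restricts on $M_S$ to the expectation onto $D$. So $p_1,p_2$ also satisfy \eqref{eq:pp} for the decomposition \eqref{eq:unscrew} of $M_S$. Their compressions commute with $\cA$, by cases (I) and (II). By Lemma \ref{lem:pingpong} and the induction hypothesis, it suffices to show that $(M_v\ot D,\cA)$ is tempered on $\cL$.

If $M_v$ is amenable, this follows from Lemma \ref{lem:tempered}(3) and the induction hypothesis for $D$. If $M_v$ is nonamenable, then $D$ is amenable by (b). By Lemma \ref{lem:tempered}(3) it is then enough to show that $(M_v,\cA)$ is tempered on $\cL$. For $\cA=\cZ$ this is \eqref{eq:wex}.

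For $\cA=\cC$, consider the u.c.p.\ map
\[
\Theta:\bS(M_v)\to r\cD r,\qquad \Theta(a)=r\,\iota(\lambda_1(a\otimes1))\,r.
\]
By \eqref{eq:comm}, $\Theta(a)$ commutes with $JM_uJ$ for $u\ne v$. For $y\in M_v$, the commutator $[\Theta(a),JyJ]$ is the compression of $(k\otimes1)e_{\st(v)}$, where $k=[a,JyJ]\in\K^{\infty,1}(M_v)$. For $\xi\in r\cK$, the positive functional $k\mapsto\langle(k\otimes1)e_{\st(v)}\xi,\xi\rangle$ on $\B(L^2M_v)$ is binormal. It vanishes on compact operators, because for compact $k$ the operator $(k\otimes1)e_{\st(v)}$ lies in the norm closed span of $M_ve_{\lk(v)}M_v$. So it vanishes on $\K^{\infty,1}(M_v)$, and $[\Theta(a),JyJ]=0$. Thus $\Theta$ takes values in the commutant of $\cC$. As $M_v$ is biexact, Lemma \ref{lem:tempered}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Assume (a) and (b), and let $F\subset V$ be finite. By \eqref{eq:meet}, the projections
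\[
r_T=q_\K^\perp\prod_{v\in T}q_{\lk(v)}\prod_{v\in F\setminus T}q_{\lk(v)}^\perp\qquad(T\subset F)
\]
form a partition of $q_\K^\perp$. If $M_T$ is amenable, then $(M_F,\cC)$ is tempered on $r_T\cK$ by Lemma \ref{lem:induction}.

If $M_T$ is nonamenable, then $M_{\lk(T)}$ is atomic. Choose projections $f_n\uparrow1$ in this algebra with $f_nM_{\lk(T)}f_n$ finite dimensional. The finite rank operators $f_nJf_nJe_{\lk(T)}$ converge strongly to $e_{\lk(T)}$ on $\cK$. Hence $q_{\lk(T)}\le q_\K$, and $r_T=0$ by \eqref{eq:meet}.

So $(M_F,\cC)$ is tempered on $q_\K^\perp\cK$, and $(M_F,\cZ)$ is tempered on $\cK$. The expectations onto the $M_F$ converge pointwise ultraweakly to the identity, so both statements hold for $M$. By Proposition \ref{prop:criterion}, $M$ is biexact.

Conversely, let $M$ be biexact. Then (a) holds. Put $Q=M_T$ and $A=M_{\lk(T)}$, so that $N=Q\ot A$ is biexact. Suppose that $A$ is not atomic. By \cite[Lemma 2.1]{HU16}, its diffuse summand has a faithful normal state $\psi$ with diffuse centralizer. Choose unitaries $u_n$ of this centralizer tending weakly to zero, and let $\varphi$ be a faithful normal state on $Q$. The vectors $\varphi^{1/2}\otimes u_n\psi^{1/2}\in L^2N$ tend weakly to zero, and they all define the same states on $N$ and on $JNJ$. So a weak$^*$ cluster point $\omega$ of their vector states is binormal and vanishes on compact operators.

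By Proposition \ref{prop:criterion}, applied to $N$ in the universal representation, $\omega$ is continuous on $Q\odot JQJ$ for the minimal norm. On $Q\odot JQJ$ it is the vector state of the cyclic vector $\varphi^{1/2}\in L^2Q$. So $(Q,JQJ)$ is tempered on $L^2Q$, and $Q$ is amenable. This proves (b).
\end{proof}

\section{Relatively biexact groups, countable and uncountable}

\subsection{Countable groups}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
Let $H<G$ and write $u_g$ for the canonical unitaries of $LG$. For $g,t\in G$, the rank of $e_{LH}u_gJu_tJe_{LH}$ is $|H\cap g^{-1}Ht|$, which is at most $|H\cap g^{-1}Hg|$. It is finite when $g\notin\widehat H$. So $LH$ is mixing outside $L\widehat H$, and the first statement follows from Theorem \ref{thm:main}.

Now suppose that any $n+1$ conjugates of $H$ by elements of distinct cosets have finite intersection. We check \eqref{eq:height} for $f=e_{LH}q_\K^\perp$ with $C=n$. By Kaplansky's theorem and linearity, we may assume that $x_k=u_{s_k}$ and $y_k=u_{t_k}$. Absorbing elements of $H$ into the $\xi_k$ and collecting terms, we may also assume that the pairs $(s_kH,t_kH)$ are distinct. The right side of \eqref{eq:height} is then $n\sum_k\|\xi_k\|^2$.

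Let $f_k$ be the projection onto $\ell^2(s_kHt_k^{-1})$. It is a unitary conjugate of $e_{LH}$, and it fixes $\zeta_k=u_{s_k}Ju_{t_k}J\xi_k$. If $n+1$ of the sets $s_kHt_k^{-1}$ meet, then the corresponding cosets $s_kH$ are distinct. The intersection is then a coset of the finite group $\bigcap s_kHs_k^{-1}$. Hence $\sum_kf_k\le n$ on $q_\K^\perp\cK$, and
\[
\Big\|\sum_k\zeta_k\Big\|^2=\Big\|\sum_kf_k\zeta_k\Big\|^2\le n\sum_k\|\xi_k\|^2.
\]
So $LH$ has finite height in $LG$, and Theorem \ref{thm:height} applies.
\end{proof}

\subsection{Separability is necessary}
Let $S=\omega_1$ be the set of countable ordinals, and let
\[
W=\langle S\mid s^2=(st)^4=1\text{ for all }s\ne t\rangle.
\]
For $A\subset S$ let $W_A$ be the subgroup generated by $A$. In particular $W_\alpha=\langle s:s<\alpha\rangle$. We use the following standard facts about Coxeter groups \cite[Chapter 2]{AB08}, \cite{Dav08}.
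\begin{itemize}
\item All reduced words for an element involve the same letters. The left descents of an element generate a finite group.
\item If $g$ is shortest in $W_AgW_A$, then $\ell(wg)=\ell(gw)=\ell(w)+\ell(g)$ for $w\in W_A$, and $W_A\cap gW_Ag^{-1}=W_{A\cap gAg^{-1}}$ (Kilmoyer).
\item In our group, $W_A$ is hyperbolic for finite $A$ (Moussong), and it is nonamenable if $|A|\ge3$.
\end{itemize}

\begin{lemma}\label{lem:coxeter}
Let $A\subset S$.
\begin{enumerate}
\item $W_A\cap gW_Ag^{-1}$ is finite for all $g\notin W_A$.
\item For any well-ordering of $A$, there is a map $\mu:W_A\to\Prob(W_A)$ such that $\mu(sxt)=s\cdot\mu(x)$ whenever $I\subset A$ is an initial segment, $s,t\in W_I$ and $x\in W_A\setminus W_I$.
\item If $A$ is countable, then $W_A$ is biexact.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $g$ is shortest in its double coset. Distinct generators have distinct images in the abelianization, so $g$ commutes with every element of $A\cap gAg^{-1}$. Suppose that this set contains distinct $b,b'$, and let $w$ be the longest element of $\langle b,b'\rangle$. Let $t$ be a left descent of $g$; then $t\notin A$. The element $wg=gw$ has the three left descents $b,b',t$, which generate an infinite group. This is impossible, so $|A\cap gAg^{-1}|\le1$.

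(2) For $a\in A$ let $I(a)=\{b\in A:b<a\}$. By (1), the group $W_{I(a)}\times W_{I(a)}$ acts with finite stabilizers on the set of elements whose largest letter is $a$. At one point of each orbit, let $\mu$ be the uniform measure on the image of the stabilizer in the first factor. Extend it equivariantly, and put $\mu(1)=\delta_1$. If $x\notin W_I$ has largest letter $a$, then $I\subset I(a)$, which gives the claim.

(3) Order $A$ so that all proper initial segments are finite. The group $W_A$ is exact, being an increasing union of hyperbolic groups. By (2) and \cite[Definition 15.1.2]{BO08}, it is biexact relative to the $W_I$ with $I$ finite. These are hyperbolic, hence biexact \cite{Oza04}. By (1) and Corollary \ref{cor:groups}, $W_A$ is biexact.
\end{proof}

The next argument is in the spirit of Holt's work on ends of uncountable groups \cite{Hol81}.

\begin{lemma}\label{lem:constant}
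Let $f\in\ell^\infty(W)$, and suppose that $x\mapsto f(xt)-f(x)$ is in $c_0(W)$ for every $t\in W$. Then $f$ is constant outside a countable set.
\end{lemma}
\begin{proof}
Each of these differences has countable support. Closing off countably many times, we find an infinite $\alpha<\omega_1$ such that $f(xs)=f(x)$ for all $s\in W_\alpha$ and $x\notin W_\alpha$.

Fix a generator $t\ge\alpha$ and distinct generators $s_n<\alpha$. Let $y\notin W_\alpha$. Since $W_\alpha\cap tW_\alpha t$ is finite, only finitely many of the elements $ys_nt$ lie in $W_\alpha$. So for large $n$,
\[
f(ys_nts_n)=f(ys_nt)=f(ys_n)+o(1)=f(y)+o(1).
\]
Suppose that $x,xt\notin W_\alpha$, and apply this with $y=x$ and $y=xt$. The elements $xs_nts_n$ are distinct, and $(xs_nts_n)t=(xt)s_nts_n$. Hence $f(x)=f(xt)$.

So $f$ is constant on each component of the Cayley graph with $W_\alpha$ removed. We show that there is only one component. Following a reduced word backwards, every vertex is joined to some $gt$ with $g\in W_\alpha$ and $t\ge\alpha$. For a generator $s\ne t$, the octagon $g\langle s,t\rangle$ joins $gt$ outside $W_\alpha$ to $gst$ if $s<\alpha$, and to $gs$ if $s\ge\alpha$. Thus all the vertices $gt$ lie in one component.
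\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonsep}]
Put $M=LW$, $M_\alpha=LW_\alpha$ and $e_\alpha=e_{M_\alpha}$. By Lemma \ref{lem:coxeter} and the rank computation in Section 5.1, each $M_\alpha$ is separable, mixing and biexact. Every finite subset of $M$ lies in some $M_\alpha$. The boundary piece $\X$ generated by the $e_\alpha$ contains every operator with separable range.

\emph{$M$ is biexact relative to $\X$.} Take $\mu$ as in Lemma \ref{lem:coxeter}(2) for $A=S$. Define an isometry $U:\ell^2W\to\ell^2W\otimes\ell^2W$ by
\[
U\delta_x=\sum_g\mu(x)(g)^{1/2}\,\delta_g\otimes\delta_{g^{-1}x}.
\]
Then $U_\alpha=Ue_\alpha^\perp$ satisfies $U_\alpha\,aJbJ=(a\otimes JbJ)U_\alpha$ for $a,b\in M_\alpha$. So the u.c.p.\ map
\[
\Theta_\alpha(T)=e_\alpha Te_\alpha+U_\alpha^*(T\otimes1)U_\alpha
\]
on $\B(\ell^2W)$ fixes $M_\alpha$. For every $\beta$, the operator $\Theta_\alpha(T)$ differs by an operator of separable range from $U_\beta^*(T\otimes1)U_\beta$, which commutes with $JM_\beta J$. Hence $\Theta_\alpha$ takes values in $\bS_\X(M)$.

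Let $\kappa:\B(\ell^2W_\alpha)\to\B(\ell^2W)$ be a u.c.p.\ extension of $M_\alpha\subset M$. Let $\theta_j:M_\alpha\to\B(\ell^2W_\alpha)$ be maps witnessing the weak exactness of $M_\alpha$. Since $\Theta_\alpha\circ\kappa$ is $M_\alpha$-bimodular, the maps $\Theta_\alpha\circ\kappa\circ\theta_j\circ E_{M_\alpha}$ converge to the identity on $M_\alpha$ in the weak $M$-topology. As $\alpha$ is arbitrary, $M\subset\bS_\X(M)$ is $M$-nuclear.

\emph{$M$ is not biexact.} Any limit of the vector states of the $\delta_x$ along a free ultrafilter is binormal and vanishes on compact operators. So the diagonal of every element of $\K^{\infty,1}(M)$ is in $c_0(W)$. It follows that the diagonal of any $T\in\bS(M)$ satisfies the hypothesis of Lemma \ref{lem:constant}, and is therefore constant outside a countable set. Let $\omega$ be the limit state for an ultrafilter containing all co-countable sets. Then $\omega(u_g^*Tu_g)=\omega(T)$ for $T\in\bS(M)$ and $g\in W$. Since $\omega$ extends to a normal state on $\cD$, this identity persists on the weak$^*$ closure of $\iota(\bS(M))$.

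Suppose that $M$ is biexact. By Arveson's theorem, the maps witnessing this extend to u.c.p.\ maps $\theta_j:\B(\ell^2W)\to\bS(M)$. A point-weak$^*$ cluster point $\Theta$ of the maps $\iota\circ\theta_j$ fixes $M$, so it is $M$-bimodular. Its range lies in the weak$^*$ closure of $\iota(\bS(M))$. Thus $\omega\circ\Theta$ restricts to a left invariant mean on $\ell^\infty(W)$. This contradicts the nonamenability of $W$.
\end{proof}

\end{document}
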